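\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pres}[2]{\left\langle #1\ \middle|\ #2\right\rangle}

\title{\textbf{Short Proofs of Two Results on Asphericity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mikhailov answered a question of Hitchman with a chain
\(X\subset Y\subset Z\) of finite non-aspherical presentation complexes
such that both inclusions are zero on \(\pi_2\), the complex \(Y\) is
Cockcroft, and \((Y,X)\) has the identity property. We obtain such a
chain on five generators instead of eight, by adjoining three cube roots
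of one element. The proof requires no computation of \(\pi_2X\), no Fox
calculus and no computation of group homology, and it applies to
Mikhailov's own presentations as well. We also shorten his
counterexample to the Lie analogue of Whitehead's question.
\end{abstract}

\section*{Introduction}

A connected two-complex \(K\) is \emph{aspherical} if \(\pi_2K=0\), and
\emph{Cockcroft} if the Hurewicz map \(\pi_2K\to H_2K\) vanishes.
Whitehead asked whether asphericity of two-complexes passes to connected
subcomplexes. An infinite ascending chain of two-complexes, with
non-aspherical first term and all inclusions zero on \(\pi_2\), would
show that it does not. Dyer proposed to look for such chains using the
identity property; see \cite{Hitchman}.

We use the same letter for a presentation and its two-complex, and we
identify \(\pi_2K\) with the group of cellular two-cycles of the
universal cover \(\widetilde K\). Let \(Y\) be obtained from \(X\) by
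adding relators. The pair \((Y,X)\) has the \emph{identity property} if,
in every spherical picture over \(Y\), the disks labelled by each new
relator can be matched in pairs with opposite signs \(\varepsilon_i\)
and with base paths representing the same element
\(\omega_i\in\pi_1Y\). The coefficient of that relator in the two-cycle
of the picture is \(\sum\varepsilon_i\omega_i\in\mathbb Z[\pi_1Y]\).
So the property says precisely that
\[
 \text{no two-cycle of \(\widetilde Y\) involves a lift of a new two-cell}
 \tag{0.1}
\]
\cite[Proposition~3.3]{Hitchman}. Answering a question from
\cite[p.~309]{Hitchman}, Mikhailov \cite[Theorem~1.1]{Mikhailov}
exhibited finite presentations \(X\subset Y\subset Z\), on a common set
of generators, such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item \(X\) and \(Y\) are non-aspherical, and \(Y\) is Cockcroft;
\item the maps \(\pi_2X\to\pi_2Y\) and \(\pi_2Y\to\pi_2Z\) are zero;
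\item \((Y,X)\) has the identity property.
\end{enumerate}
His \(X\) has eight generators and eight relators. His proof finds
module generators of \(\pi_2X\) from the Fox matrix, and compares
\(H_2Y\) with \(H_2(\mathbb Z^4)\) through Hopf's sequence.

Bartholdi and Mikhailov \cite{BM} have since constructed chains of every
finite length with zero maps on \(\pi_2\). Their initial pair
\cite[Lemma~5.2]{BM} gives a short route to (i) and (ii), again through
\(\mathbb Z^4\). It does not satisfy (0.1): the larger complex is
non-aspherical, while the smaller one lifts to disjoint acyclic copies,
which carry no nonzero two-cycle.

Theorem~\ref{thm:chain} gives (i)--(iii) with an \(X\) on five
generators and five relators, and with a single new cell in \(Y\). There
are two simplifications. First, the equations
\[
 x=a^3=b^3=(aby)^3
 \tag{0.2}
\]
force \(x\) and \(y\) to commute. They therefore kill the fundamental
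group of an acyclic complex \(P\subset X\) on the generators \(x,y\).
What remains is a Euclidean triangle presentation, whose Cockcroft
property can be seen in a tiling of the plane. Second, \(\pi_2X\) need
not be known, because up to homotopy the inclusion \(X\subset Y\)
factors through the aspherical complex \(X/P\).
Theorem~\ref{thm:original} runs the same argument on the presentations
of \cite{Mikhailov}, and so recovers that theorem exactly as stated
there.

Several ingredients come from \cite{Mikhailov}: the complex \(P\), the
idea of killing its perfect group by making the generators commute, and
the device of forming an HNN extension and then killing the stable
letter. The torsion argument in Step~2 and the arguments of Steps~4
and~5 are also his. Lemma~\ref{lem:collapse} is a standard fact,
familiar from the plus construction, and an acyclic subcomplex is
collapsed in \cite[Lemma~5.5]{BM} to verify the Cockcroft property.
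Unsolvable systems of equations modelled on Cockcroft complexes go back
to Gersten; see the discussion in \cite{NT}.

Section~2 is independent of Section~1. It concerns the second result of
\cite{Mikhailov}, that an aspherical Lie presentation can have a
non-aspherical subpresentation, over \(\mathbb Z\) and over every field.
We keep Mikhailov's subpresentation and obtain the larger presentation
by differentiating its relators.

\paragraph{AI use statement.}
This note was produced by an AI system.

\section{A two-step chain on five generators}

We use three textbook facts.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item The base group of an HNN extension embeds in it
\cite[Chapter~IV, Theorem~2.1]{LS}.
\item A finite-dimensional aspherical complex has torsion-free
fundamental group \cite[Proposition~2.45]{Hatcher}.
\item If \(V\) and \(E\) are connected aspherical complexes, then gluing
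both ends of \(E\times[0,1]\) to \(V\) by \(\pi_1\)-injective maps gives
an aspherical complex \cite[Theorem~1B.11]{Hatcher}.
\end{enumerate}
Recall also that collapsing a contractible subcomplex, or changing
attaching maps by a homotopy, preserves homotopy type
\cite[Propositions~0.17 and~0.18]{Hatcher}. Collapsing a subpresentation
deletes its relators and erases its generators from all other relators.

\begin{lemma}\label{lem:collapse}
Let \(P\subset X\subset Y\) be connected complexes, with \(P\) acyclic
and \(\pi_1P\to\pi_1Y\) trivial. Then \(Y\to Y/P\) is a homotopy
equivalence. If moreover \(X/P\) is aspherical, then
\(\pi_2X\to\pi_2Y\) is zero.
\end{lemma}

\begin{proof}
By van Kampen's theorem, \(Y\to Y/P\) is an isomorphism on \(\pi_1\).
The preimage of \(P\) in \(\widetilde Y\) is a disjoint union of copies
of \(P\), and collapsing each copy to its own point gives the universal
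cover of \(Y/P\). This collapse is a homology isomorphism because \(P\)
is acyclic, so Whitehead's theorem gives the first claim. The second
follows because \(X\to Y\simeq Y/P\) factors through \(X/P\).
\end{proof}

Let
\[
 P=\pres{x,y}{x^2yx^{-1}y,\ xy^4xy^{-1}}.
 \tag{1.1}
\]
The relations can be rewritten as \(x^{-3}=y^5=(x^{-1}y)^2\), so
\(S=\pi_1P\) is the binary icosahedral group, of order \(120\)
\cite[Section~6.5]{CM}. The exponent-sum vectors \((1,2)\) and \((2,3)\)
form a basis of \(\mathbb Z^2\). Hence \(P\) is acyclic and \(S\) is
perfect. Put
\[
 w_1=a^3,\qquad w_2=b^3,\qquad w_3=(aby)^3,
\]
and enlarge \(P\) in three stages:
\[
 X=\pres{P,a,b,t}{t^{-1}xw_it\,w_i^{-2}\ \ (i=1,2,3)},\qquad
 Y=\pres{X}{t},\qquad
 Z=\pres{Y}{a,b}.
 \tag{1.2}
\]

\begin{theorem}\label{thm:chain}
The chain \(X\subset Y\subset Z\) in \textup{(1.2)} satisfies
\textup{(i)--(iii)}.
\end{theorem}

\begin{proof}
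There are five steps.

\smallskip
\noindent\textit{1.  The group \(S\) dies in \(Y\).}
Setting \(t=1\) turns the three relations in (1.2) into (0.2). Thus in
\(\pi_1Y\) the element \(x\) commutes with \(a\), \(b\) and \(aby\), and
hence with \(y\). The image of \(S\) is abelian and perfect, so
\[
 x=y=w_1=w_2=w_3=1\quad\text{in }\pi_1Y.
 \tag{1.3}
\]

\smallskip
\noindent\textit{2.  The complex \(X\) is non-aspherical, and the first
map is zero.}
For \(k\ge3\), the words \(a^k,b^k,(ab)^k\) freely generate a subgroup
of the free group \(F(a,b)\). Indeed, in a reduced product of these
words and their inverses, each factor loses at most one letter at each
end, and each has length at least three.

Under the retraction \(S*F(a,b)\to F(a,b)\), the triples \((xw_i)\) and
\((w_i^2)\) map to these free triples, with \(k=3\) and \(k=6\). So each
of them freely generates a subgroup too, and \(\pi_1X\) is an HNN
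extension of \(S*F(a,b)\). It has torsion by (A), and \(X\) is
non-aspherical by (B).

On the other hand,
\[
 X/P\simeq\pres{a,b,t}{t^{-1}u^3t\,u^{-6}\ \ (u=a,\ b,\ ab)}
\]
is aspherical by (C), with \(V\) and \(E\) bouquets of two and three
circles. By Step~1 and Lemma~\ref{lem:collapse}, the map
\(\pi_2X\to\pi_2Y\) is zero.

\smallskip
\noindent\textit{3.  The complex \(Y\) is non-aspherical and Cockcroft.}
Collapse \(P\), using Lemma~\ref{lem:collapse}, and then the disk
bounded by \(t\). This gives
\[
 Y\simeq T=\pres{a,b}{a^3,\ b^3,\ (ab)^3}.
\]
Take the trihexagonal tiling of the plane, in which each vertex lies on
one upward triangle, one downward triangle and two hexagons. Orient the
edges counterclockwise around the triangles. Label them \(a\) on upward
triangles and \(b\) on downward ones. Every hexagon then reads
\((ab)^3\) clockwise. Replace each tile by three disks with the same
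oriented boundary, one for each starting point of its relator. The
result is a simply connected covering of \(T\), so it is
\(\widetilde T\).

The difference of two disks on one tile is a nonzero two-cycle, so
\(\pi_2T\ne0\). The plane has no nonzero finite two-cycle, so in any
two-cycle of \(\widetilde T\) the three coefficients on each tile sum to
zero. The three disks cover the same oriented cell of \(T\), and
therefore the cycle projects to zero in \(H_2T\). Thus \(T\) is
Cockcroft.

\smallskip
\noindent\textit{4.  The identity property holds.}
By (1.3), the word \(xw_i\) lifts to closed paths in \(\widetilde Y\).
Hence a lift of \(t^{-1}xw_it\,w_i^{-2}\) traverses one and the same
\(t\)-edge in opposite directions. It follows that no \(t\)-edge occurs
in the cellular boundary of a lifted two-cell of \(X\). The lifts of the
new cell are bounded by distinct \(t\)-edges, so none of them occurs in
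a two-cycle. This is (0.1).

\smallskip
\noindent\textit{5.  The second map is zero.}
By (1.3), \(Z\) is simply connected, so \(\pi_2Z\cong H_2Z\). The map
\(\pi_2Y\to\pi_2Z\cong H_2Z\) factors through \(\pi_2Y\to H_2Y\), which
is zero by Step~3.
\end{proof}

\begin{remark}
The last complex is non-aspherical too: \(\chi(Z)=1-5+8=4\), so
\(\pi_2Z\cong\mathbb Z^3\).
\end{remark}

This completes the answer to Hitchman's question. For comparison, we
apply the same steps to the presentations of \cite{Mikhailov}. Let
\(B=\pres{a,b,c,d}{[a,c],[a,d],[b,c],[b,d]}\), and put
\[
\begin{gathered}
 X'=\pres{P,B,\tau,\sigma}
 {\tau^{-1}x[a,b]\tau[c,d]^{-1},\ \sigma^{-1}y[a,b]\sigma[a,b]^{-2}},\\
 Y'=\pres{X'}{\tau,\sigma},\qquad Z'=\pres{Y'}{a,b,c,d}.
\end{gathered}
\tag{1.4}
\]

\begin{theorem}[Mikhailov]\label{thm:original}
The chain \(X'\subset Y'\subset Z'\) satisfies \textup{(i)--(iii)}.
\end{theorem}

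\begin{proof}
In \(\pi_1Y'\) the elements \(x=[c,d][a,b]^{-1}\) and \(y=[a,b]\)
commute. As \(S\) is perfect, \(x=y=[a,b]=[c,d]=1\).

The complex \(B\) is a product of two graphs, hence aspherical. The
elements \([a,b]\) and \([c,d]\) have infinite order in \(\pi_1B\). By
retraction, so do \(x[a,b]\) and \(y[a,b]\) in \(S*\pi_1B\). Thus
\(\pi_1X'\) is a twofold HNN extension of \(S*\pi_1B\), and \(X'\) is
non-aspherical by (A) and (B). The quotient \(X'/P\) is \(B\) with two
annuli attached along loops of infinite order, so it is aspherical by
(A) and (C). Lemma~\ref{lem:collapse} shows that
\(\pi_2X'\to\pi_2Y'\) is zero.

Collapsing \(P\) and the disks \(\tau,\sigma\) in \(Y'\) leaves \(B\)
with the extra relators \([a,b][c,d]^{-1}\) and \([a,b]^{-1}\). Sliding
the first over the second turns it into \([c,d]^{-1}\). So \(Y'\) is
homotopy equivalent to the two-skeleton of the four-torus. This skeleton
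is Cockcroft, because its \(H_2\) injects into that of the torus, which
is aspherical. It is non-aspherical, because the boundary of a
three-cube is a nonzero cycle in its universal cover.

Finally, \(x[a,b]\) and \(y[a,b]\) are trivial in \(\pi_1Y'\), so Step~4
applies to each of \(\tau,\sigma\). Step~5 applies because \(Z'\) is
simply connected.
\end{proof}

\section{A Lie ring example on four generators}

Let \(k\) be \(\mathbb Z\) or a field. Consider a presentation
\(\mathcal L\) of a Lie \(k\)-algebra \(G=F/R\), with \(F\) free and
with relators \(\rho_1,\ldots,\rho_m\). Write \(U(G)\) for the
enveloping algebra. As in \cite[Section~2]{Mikhailov}, put
\[
 \Pi_2(\mathcal L)=\ker\Bigl(\bigoplus_{i=1}^mU(G)e_i
 \longrightarrow R/[R,R],\quad e_i\longmapsto\rho_i+[R,R]\Bigr),
 \tag{2.1}
\]
and call \(\mathcal L\) aspherical if this module is zero.

Mikhailov's non-aspherical presentation is
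\[
 \mathcal L_1=\pres{x,y}{r_1,r_2},\qquad
 r_1=x+[x,[x,y]],\qquad r_2=y-[y,[x,y]].
 \tag{2.2}
\]
He adds three generators and three relators, and checks a further
identity by expansion. Instead, let \(D\) be the derivation of the free
Lie ring on \(x,y,a,b\) with \(Dx=a\), \(Dy=b\) and \(Da=Db=0\), and put
\[
 \mathcal L_2=\pres{x,y,a,b}{r_1,\ r_2,\ Dr_1,\ Dr_2-y}.
 \tag{2.3}
\]

\begin{theorem}
Over \(\mathbb Z\) and over every field, \(\Pi_2(\mathcal L_1)\ne0\) and
\(\Pi_2(\mathcal L_2)=0\).
\end{theorem}

\begin{proof}
As observed in \cite{Mikhailov}, the Jacobi identity gives
\[
 [y,r_1]+[x,r_2]=-[[x,y],[x,y]]=0,
 \tag{2.4}
\]
so \(ye_1+xe_2\in\Pi_2(\mathcal L_1)\). The relations \(r_1,r_2\) hold
in the Lie \(k\)-algebra with basis \(x,y,h\) and brackets \([x,y]=h\),
\([h,x]=x\), \([h,y]=-y\). Since \(x\) acts nontrivially in its adjoint
representation, \(x\) is nonzero in the enveloping algebra associated
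with \(\mathcal L_1\). Hence \(ye_1+xe_2\ne0\).

Applying \(D\) to (2.4) gives
\[
 [b,r_1]+[y,Dr_1]+[a,r_2]+[x,Dr_2]=0.
\]
In the algebra \(G\) presented by \(\mathcal L_2\), this reads
\([x,y]=0\). The first two relators then give \(x=y=0\). Every bracket
term of \(Dr_1\) and \(Dr_2\) contains \(x\) or \(y\), so the last two
relators give \(a=b=0\). Thus \(G=0\), \(R=F\) and \(U(G)=k\). The map
in (2.1) now sends the basis of \(k^4\) to the basis \(x,y,a,b-y\) of
\(F/[F,F]\), so its kernel is zero.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BM}
L.~Bartholdi and R.~Mikhailov,
\emph{Finite chains of two-complexes and acyclic covers},
arXiv:2610.10074 (2026).

\bibitem{CM}
H.~S.~M. Coxeter and W.~O.~J. Moser,
\emph{Generators and Relations for Discrete Groups},
4th ed., Springer, 1980.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hitchman}
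M.~P. Hitchman, \emph{An identity property for 2-complex pairs},
Glasgow Math. J. \textbf{42} (2000).

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp,
\emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mikhailov}
R.~Mikhailov, \emph{Two results on asphericity},
arXiv:2608.20270 (2026).

\bibitem{NT}
M.~Nitsche and A.~Thom,
\emph{Universal solvability of group equations},
arXiv:1811.07737 (2018).

\end{thebibliography}
\end{document}
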